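\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{para}[thm]{--}

\numberwithin{equation}{thm}

\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IG}{\mathbb G}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\bM}{\mathbf M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\spec}{Spec}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Mapping tori and Nori motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

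\begin{abstract}
We give a short proof of the theorem of Fres\'an and Jossen that every Nori motive is both a quotient and a submotive of motives of the form $H^n(X,Y)(i)$. Both statements come from the exact sequence of an algebraic mapping torus, and both hold for effective motives too.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and overview}

Let $k$ be a subfield of $\IC$, and let $\bM(k)$ be Nori's category of mixed motives over $k$ with rational coefficients. A variety $X$, a closed subvariety $Y$ and two integers $n$ and $i$ determine a motive $H^n(X,Y)(i)$. All other motives arise from these by taking sums, subobjects and quotients. Fres\'an and Jossen \cite{FJ18} discovered that either one of the last two operations is enough.

\begin{mainthm}
For every motive $M$ over $k$ there are pairs of affine varieties $(X_0,Y_0)$ and $(X_1,Y_1)$ over $k$, integers $n_0,i_0,n_1,i_1$, and morphisms of motives
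$$H^{n_1}(X_1,Y_1)(i_1) \longrightarrow M \longrightarrow H^{n_0}(X_0,Y_0)(i_0),$$
the first surjective and the second injective.
\end{mainthm}

Our purpose is to prove this by a more direct route; see Theorems \ref{Thm:Quotients} and \ref{Thm:Subs}. The argument also gives the injection for effective motives, a case left open at the end of \cite{FJ18}.

\begin{para}
The only earlier proof we know of is the original one. It reduces the problem to kernels of linear combinations of pullback maps, and realises such a combination as a single pullback. To this end it constructs a homotopy category of pairs of varieties, with a calculus of fractions and cogroup structures on suspensions. It also compares three versions of Nori's quiver, and shows by two inductions that any finite subquiver can be traded for one with a single object. This yields the surjection. The injection is then deduced using rigidity of the tensor category $\bM(k)$, resolution of singularities and Poincar\'e duality.

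The proof below needs no homotopy category, no cogroups, no change of quiver and no tensor structure on motives. Besides standard properties of singular cohomology, the only result we quote is Jouanolou's lemma, which \cite{FJ18} uses as well.
\end{para}

\begin{para}
Here is the idea. The kernel and the cokernel of a \emph{difference} $v^\ast-u^\ast$ of two pullbacks are controlled by the mapping torus of $u$ and $v$, which can be written down as a union of two closed subvarieties of an affine space. Longer sums reduce to differences by telescoping. For instance, given three morphisms of pairs $f_j\colon B\to A$, a class $x\in H^n(A)$ satisfies $f_1^\ast x+f_2^\ast x+f_3^\ast x=0$ if and only if
$$f_1^\ast x=z_2-z_1,\qquad f_2^\ast x=z_3-z_2,\qquad f_3^\ast x=z_1-z_3$$
for some $z$ in $H^n(B)^3$, which is then unique modulo the diagonal. The quotient $H^n(B)^3/H^n(B)$ is the cohomology of the smash product of $B$ with a line marked at three points, and each difference $z_{j+1}-z_j$ is a pullback from there. After one suspension, the whole system therefore says that two pullbacks agree.

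This manipulation preserves cokernels as well as kernels. A motive is a module over a finite-dimensional algebra $E$ defined by linear equations. The kernel of these equations is the free module $E$, which gives the surjection. The cokernel of the transposed equations is the cofree module $\Hom_\IQ(E,\IQ)$, which gives the injection.
\end{para}

\begin{para}
Several ingredients are borrowed, although we prove what we need of them. The description of $E$ as a kernel goes back to Nori; see \cite[Chapter 7]{HMS17}. From \cite{FJ18} we take the reduction of the surjection to the case $M=E$, the smash products which shift degree and twist, and the pair of Lemma \ref{Lem:Roof}, which models the connecting map of the Puppe sequence. Graph embeddings also appear there, and so does a line with three marked points, as a model of the pinch map. In topology the mapping torus sequence is classical \cite[Example 2.48]{Hat02}, and simplifying a matrix by adding variables is in the spirit of Higman's linearisation trick \cite{Hig40}.

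A related statement follows from the work of Ivorra and Morel \cite[\S1 and Proposition 2.11]{IM24}, who obtain $\bM(k)$ from the triangulated category of constructible \'etale motives by Freyd's construction. Their comparison theorem exhibits each motive as a quotient and as a subobject of the $H^0$ of objects of that category, rather than of pairs. We do not use it.
\end{para}

\section{Three constructions with pairs of varieties}\label{Sec:Pairs}

This section contains all the geometry of the proof. A \emph{variety} is a reduced quasiprojective $k$-scheme. A \emph{pair} $P=(X,Y)$ consists of a variety and a closed subvariety, possibly empty, and is called \emph{affine} if $X$ is. We write $H^n(P)$ for $H^n(X(\IC),Y(\IC);\IQ)$, and set
$$(X,Y)\wedge(X',Y')=\big(X\times X',\,(X\times Y')\cup(Y\times X')\big).$$

\begin{para}
We use homotopy invariance, the natural long exact sequence of a triple, and the cross product with its usual rule $\partial(z\times x)=\partial z\times x$. We also use the following two facts.

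\emph{Excision} (see \cite[Chapter 2]{HMS17}). If $X$ is the union of closed subvarieties $X_1$ and $X_2$, the restriction map $H^n(X,X_2)\to H^n(X_1,X_1\cap X_2)$ is bijective.

\emph{Jouanolou's lemma} \cite[Lemme 1.5]{Jou73}. Over any variety $X$ there is a torsor $\widetilde X\to X$ under a vector bundle such that $\widetilde X$ is affine. Note that any vector bundle torsor $\widetilde X\to X$ is a fibre bundle with contractible fibres, so it induces isomorphisms $H^n(X,Y)\cong H^n(\widetilde X,\widetilde Y)$, where $\widetilde Y$ is the preimage of $Y$.
\end{para}

\begin{para}\label{Par:MarkedLines}
We begin with marked lines. Let $P=(X,Y)$ be a pair, let $F\subseteq k$ be a non-empty finite set, and put $L=(\IA^1,F)$. Consider the triple
\begin{equation}\label{Eqn:Triple}
\IA^1\times Y\;\subseteq\;(\IA^1\times Y)\cup(F\times X)\;\subseteq\;\IA^1\times X.
\end{equation}
By homotopy invariance and excision, its long exact sequence reads
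$$\cdots\longrightarrow H^n(P)\longrightarrow H^n(P)^F\xrightarrow{\;\;\partial\;\;}H^{n+1}(L\wedge P)\longrightarrow\cdots$$
where $H^n(P)\to H^n(P)^F$ is the diagonal. Since the diagonal is injective in every degree, $\partial$ induces an isomorphism
\begin{equation}\label{Eqn:MarkedLine}
H^n(P)^F/H^n(P)\;\cong\;H^{n+1}(L\wedge P),
\end{equation}
natural in $L$ and in $P$. For $S=(\IA^1,\{0,1\})$ we obtain the \emph{suspension isomorphism}
$$\sigma\colon H^n(P)\to H^{n+1}(S\wedge P),\qquad \sigma(x)=\partial(0,x)=\omega\times x,$$
where $\omega=\partial(0,1)\in H^1(S)$. It satisfies $\partial(z_0,z_1)=\sigma(z_1-z_0)$. Hence, if $c,d\in F$ and $\ell\colon S\to L$ is the affine map with $\ell(0)=c$ and $\ell(1)=d$, naturality gives
\begin{equation}\label{Eqn:Difference}
(\ell\wedge\id)^\ast\,\partial z=\sigma(z_d-z_c)\qquad\text{for all }z\in H^n(P)^F.
\end{equation}
\end{para}

\begin{lem}\label{Lem:Roof}
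Let $Z\subseteq Y\subseteq X$ be closed inclusions of varieties, with connecting morphism $\partial\colon H^n(Y,Z)\to H^{n+1}(X,Y)$. There are morphisms of pairs
$$S\wedge(Y,Z)\xrightarrow{\;\;s\;\;}R\xleftarrow{\;\;f\;\;}(X,Y)$$
such that $s^\ast$ is bijective and $\partial=f^\ast(s^\ast)^{-1}\sigma$.
\end{lem}

\begin{proof}
Set $D=(\IA^1\times Z)\cup(\{0\}\times X)$, $D'=D\cup(\{1\}\times Y)$ and $R=(\IA^1\times X,D')$. Both $D$ and $\IA^1\times X$ retract by deformation onto $\{0\}\times X$. Excision and the connecting morphism of the triple $D\subseteq D'\subseteq\IA^1\times X$ therefore give an isomorphism
$$\delta\colon H^n(Y,Z)\cong H^n(D',D)\longrightarrow H^{n+1}(R).$$
The map $f(x)=(1,x)$ sends $Z\subseteq Y\subseteq X$ into this triple, so $f^\ast\delta=\partial$. The inclusion $s\colon\IA^1\times Y\to\IA^1\times X$ does the same for the triple \eqref{Eqn:Triple} attached to $S$ and $(Y,Z)$. As $\{0\}\times Y$ lies in $D$, this gives $s^\ast\delta=\sigma$. Both claims follow.
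\end{proof}

\begin{lem}[Mapping torus]\label{Lem:Torus}
Given two morphisms of pairs $u,v\colon P'\to P$, there are an affine pair $T$ and, for each $n$, an exact sequence
$$H^n(T)\longrightarrow H^n(P)\xrightarrow{\;\;v^\ast-u^\ast\;\;}H^n(P')\longrightarrow H^{n+1}(T).$$
\end{lem}

\begin{proof}
Write $P=(X,Y)$ and $P'=(X',Y')$. Choose $\widetilde X\to X$ by Jouanolou's lemma, pull back $\widetilde X\times\widetilde X$ along $(u,v)\colon X'\to X\times X$, and apply Jouanolou's lemma to the result. This lifts $u$ and $v$ to morphisms between affine pairs with the same cohomology. So we may assume that $X\subseteq\IA^a$ and $X'\subseteq\IA^b$ are closed subvarieties. The map
\begin{align*}
g\colon\IA^1\times X'&\longrightarrow\IA^a\times\IA^{1+b}\times\IA^1\\
(t,x)&\longmapsto\big((1-t)u(x)+tv(x),\;(t,x),\;t(1-t)\big)
\end{align*}
is a closed immersion, because its middle component is one. Put $\overline X=X\times\IA^{1+b}\times\{0\}$ and $\overline Y=Y\times\IA^{1+b}\times\{0\}$, and define a triple $T_0\subseteq T_1\subseteq T_2$ by
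$$T_0=\overline Y\cup g(\IA^1\times Y'),\qquad T_1=\overline X\cup g(\IA^1\times Y'),\qquad T_2=\overline X\cup g(\IA^1\times X').$$
The point $g(t,x)$ lies in $\overline X$ exactly when $t\in\{0,1\}$. It follows that $\overline X\cap T_0=\overline Y$ and $g^{-1}(T_1)=(\IA^1\times Y')\cup(\{0,1\}\times X')$, so excision gives isomorphisms
$$H^n(T_1,T_0)\cong H^n(\overline X,\overline Y)\cong H^n(P),\qquad \sigma^{-1}g^\ast\colon H^{n+1}(T_2,T_1)\cong H^n(P').$$
Now $g$ maps the triple \eqref{Eqn:Triple} attached to $S$ and $P'$ into $T_0\subseteq T_1\subseteq T_2$. The class in $H^n(T_1,T_0)$ corresponding to $\xi\in H^n(P)$ pulls back to $(u^\ast\xi,v^\ast\xi)$, and $\partial(u^\ast\xi,v^\ast\xi)=\sigma(v^\ast\xi-u^\ast\xi)$. Hence the isomorphisms above turn the connecting morphism of $T_0\subseteq T_1\subseteq T_2$ into $v^\ast-u^\ast$. The long exact sequence of this triple is the one we want, with $T=(T_2,T_0)$.
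\end{proof}

\section{Nori's quiver in a single degree and twist}

We recall the definition of motives in the form used in \cite[\S5]{FJ18}, and then move any finite part of Nori's quiver into one degree and one twist. We put $G=(\IG_m,\{1\})$ and $V(i)=V\otimes H^1(G)^{\otimes(-i)}$, and write $\gamma$ for the canonical generator of $H^1(G)(1)$.

\begin{para}
The vertices of Nori's quiver are the symbols $q=[P,n,i]$, with $P$ a pair and $n,i$ integers, called the degree and the twist. The representation $\rho$ sends $q$ to $H^n(P)(i)$. The edges are of three types, and $\rho$ sends them respectively to
\begin{enumerate}
\item[(a)] the pullbacks $f^\ast\colon H^n(P')(i)\to H^n(P)(i)$, for morphisms $f\colon P\to P'$;
\item[(b)] the connecting morphisms $H^{n-1}(Y,Z)(i)\to H^n(X,Y)(i)$, for triples $Z\subseteq Y\subseteq X$;
\item[(c)] the K\"unneth isomorphisms $H^{n+1}(P\wedge G)(i+1)\to H^n(P)(i)$, inverse to $x\mapsto x\times\gamma$.
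\end{enumerate}
For a finite subquiver $Q$, let $E_Q$ be the algebra of families $(\alpha_q)\in\prod_{q\in Q}\End_\IQ(\rho(q))$ such that $\rho(e)\alpha_p=\alpha_q\rho(e)$ for each edge $e\colon p\to q$ of $Q$. A \emph{motive} is a finite-dimensional continuous left module over the proalgebra $\lim_QE_Q$, that is, one which comes from a module over some $E_Q$. Morphisms of motives are module homomorphisms.

Thus each $\rho(q)$ is a motive and each $\rho(e)$ is a morphism of motives. The isomorphisms $\sigma$ and \eqref{Eqn:MarkedLine}, and the maps in Lemmas \ref{Lem:Roof} and \ref{Lem:Torus}, were built from pullbacks, connecting morphisms and their inverses. So they are morphisms of motives, in any twist. Likewise, the motive of a disjoint union of pairs is the direct sum of their motives.
\end{para}

\begin{defn}
A morphism $H^n(A)(i)\to H^n(B)(i)$ is a \emph{fraction} if it equals $f^\ast(s^\ast)^{-1}$ for some morphisms of pairs $s\colon A\to R$ and $f\colon B\to R$ such that $s^\ast$ is bijective in degree $n$.
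\end{defn}

\begin{lem}\label{Lem:Normalisation}
For every finite subquiver $Q$ there are integers $n,i$, pairs $P_q$ and isomorphisms of motives $\theta_q\colon\rho(q)\to H^n(P_q)(i)$, indexed by the vertices of $Q$, such that $\theta_q\,\rho(e)\,\theta_p^{-1}$ is a fraction for each edge $e\colon p\to q$ of $Q$.
\end{lem}

\begin{proof}
For a pair $P$ and integers $a,b\geq0$, set
$$P^{a,b}=S^{\wedge a}\wedge P\wedge G^{\wedge b},\qquad \theta^{a,b}(x)=\omega^{\times a}\times x\times\gamma^{\times b}.$$
The map $\theta^{a,b}$ raises the degree by $a+b$ and the twist by $b$, and is natural in $P$. It is an isomorphism of motives, being composed of suspension isomorphisms and inverses of maps of type (c). Let $i$ be the largest twist in $Q$. For a vertex $q=[P,n_q,i_q]$ put $b=i-i_q$ and $a=n-n_q-b$, where $n$ is chosen so large that $a\geq0$ for all $q$. Define $P_q=P^{a,b}$ and $\theta_q=\theta^{a,b}$.

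Let $e\colon p\to q$ be an edge, and let $a,b$ be the integers attached to $q$. If $e$ is of type (a), given by $f$, then $\theta_q\rho(e)\theta_p^{-1}$ is the pullback along $f^{a,b}$. If $e$ is of type (c), then $P_p=(P\wedge G)^{a,b-1}=P_q$ and $\theta_p(x\times\gamma)=\theta_q(x)$, so we get the identity. If $e$ is of type (b), then $P_p=(S\wedge(Y,Z))^{a,b}$ and $\theta_p=\theta^{a,b}\sigma$. With $s$ and $f$ as in Lemma \ref{Lem:Roof}, naturality of $\theta^{a,b}$ shows that we get the fraction defined by $s^{a,b}$ and $f^{a,b}$.
\end{proof}

\section{Motives as quotients and as submotives}

We now carry out the telescoping argument of the introduction, and apply it to the equations which define $E_Q$.

\begin{prop}\label{Pro:Telescope}
Fix integers $n$ and $i$, and write $h(P)=H^n(P)(i)$. Let
$$\Phi\colon\bigoplus_\mu h(A_\mu)\longrightarrow\bigoplus_\nu h(B_\nu)$$
be given by a finite matrix whose entries are $\IQ$-linear combinations of fractions. There is an affine pair $T$ such that $\ker\Phi$ is a quotient of $H^{n+1}(T)(i)$ and $\coker\Phi$ is a submotive of $H^{n+2}(T)(i)$.
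\end{prop}

\begin{proof}
Let $A$ and $B$ be the disjoint unions of the $A_\mu$ and of the $B_\nu$. A fraction $h(A_\mu)\to h(B_\nu)$, extended by zero, is a fraction $h(A)\to h(B)$. Indeed, add to $R$ the other summands of $A$ and a pair $(\spec k,\spec k)$, extend $s$ by the identity, and let $f$ send the other summands of $B$ to the new point. The zero morphism is a fraction in the same way. After clearing denominators, we may therefore assume that
$$\Phi=\eps_1\varphi_1+\cdots+\eps_m\varphi_m\colon h(A)\longrightarrow h(B),$$
where $m\geq1$, $\eps_j=\pm1$, and $\varphi_j$ is the fraction defined by $s_j\colon A\to R_j$ and $f_j\colon B\to R_j$.

We read the index $m+1$ as $1$. Let $L=(\IA^1,\{1,\ldots,m\})$, and let $\ell_j\colon S\to L$ be the affine map which sends $(0,1)$ to $(j,j+1)$ if $\eps_j=1$, and to $(j+1,j)$ if $\eps_j=-1$. Define two morphisms
$$u,v\colon\;\coprod_{j=1}^m(S\wedge A)\;\sqcup\;\coprod_{j=1}^m(S\wedge B)\;\longrightarrow\;(S\wedge A)\;\sqcup\;\coprod_{j=1}^m(S\wedge R_j)\;\sqcup\;(L\wedge B)$$
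as follows. On the $j$-th copy of $S\wedge A$, take $u=\id$ and $v=\id\wedge s_j$. On the $j$-th copy of $S\wedge B$, take $u=\ell_j\wedge\id$ and $v=\id\wedge f_j$. By \eqref{Eqn:Difference}, the isomorphisms $\sigma$ and \eqref{Eqn:MarkedLine} identify $v^\ast-u^\ast$, in degree $n+1$ and twist $i$, with
\begin{align*}
\Psi\colon\;h(A)\oplus\bigoplus_jh(R_j)\oplus\big(h(B)^m/h(B)\big)&\longrightarrow h(A)^m\oplus h(B)^m\\
(x,y,z)&\longmapsto\big(s_j^\ast y_j-x,\;\;f_j^\ast y_j-\eps_j(z_{j+1}-z_j)\big)_j.
\end{align*}
By Lemma \ref{Lem:Torus}, it is enough to show that $\Psi$ has the same kernel and cokernel as $\Phi$.

Consider the surjective morphism of motives
$$\pi\colon h(A)^m\oplus h(B)^m\to h(B),\qquad\pi(\xi,\eta)=\sum_j\eps_j(\eta_j-\varphi_j\xi_j).$$
The differences $z_{j+1}-z_j$ add up to zero, so $\pi\Psi(x,y,z)=\Phi(x)$. The equation $\Psi(0,y,z)=(\xi,\eta)$ amounts to
$$y_j=(s_j^\ast)^{-1}\xi_j,\qquad z_{j+1}-z_j=\eps_j(\varphi_j\xi_j-\eta_j)\qquad(1\leq j\leq m).$$
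This system is solvable if and only if $\pi(\xi,\eta)=0$, and the solution is unique because $z$ is taken modulo the diagonal. Thus $\Psi$ maps the submotive $\{x=0\}$ isomorphically onto $\ker\pi$, and induces $\Phi$ on the quotients. The snake lemma gives $\ker\Psi\cong\ker\Phi$ and $\coker\Psi\cong\coker\Phi$.
\end{proof}

\begin{para}\label{Par:Algebra}
Let $M$ be a motive, and choose a finite subquiver $Q$ such that $M$ is a module over $E=E_Q$. Write $V_q$ for the vector space underlying $\rho(q)$, and $(-)^\vee$ for the linear dual. By the definition of $E$, there is an exact sequence of $E$-bimodules
\begin{equation}\label{Eqn:Algebra}
0\longrightarrow E\longrightarrow\bigoplus_q\Hom_\IQ(V_q,V_q)\xrightarrow{\;\;\Phi\;\;}\bigoplus_{e\colon p\to q}\Hom_\IQ(V_p,V_q),
\end{equation}
where $\Phi(\alpha)_e=\rho(e)\alpha_p-\alpha_q\rho(e)$, and $E$ acts on both sides by composition.
\end{para}

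\begin{thm}\label{Thm:Quotients}
Every motive $M$ is a quotient of $H^{n_1}(X_1,Y_1)(i_1)$ for some affine pair $(X_1,Y_1)$ and some integers $n_1,i_1$.
\end{thm}

\begin{proof}
Regard \eqref{Eqn:Algebra} as a sequence of left modules, hence of motives. Then $\Hom_\IQ(V_p,V_q)=\rho(q)\otimes V_p^\vee$, with $E$ acting on the first factor, and $\Phi$ is assembled from the maps $\rho(e)\otimes\id$ and $-\id\otimes\rho(e)^\vee$. Once bases of the spaces $V_q^\vee$ are chosen, $\Phi$ is a morphism between sums of motives $\rho(q)$ whose matrix entries are linear combinations of identities and of maps $\rho(e)$. By Lemma \ref{Lem:Normalisation} and Proposition \ref{Pro:Telescope}, its kernel $E$ is a quotient of some $H^{n+1}(T)(i)$. Since $M$ is a quotient of $E^r$ for some $r$, we can take for $(X_1,Y_1)$ the disjoint union of $r$ copies of $T$.
\end{proof}

\begin{thm}\label{Thm:Subs}
Every motive $M$ is a submotive of $H^{n_0}(X_0,Y_0)(i_0)$ for some affine pair $(X_0,Y_0)$ and some integers $n_0,i_0$.
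\end{thm}

\begin{proof}
This time regard \eqref{Eqn:Algebra} as a sequence of right modules. Its linear dual is an exact sequence of left modules, hence of motives:
$$\bigoplus_{e\colon p\to q}\rho(p)\otimes V_q^\vee\xrightarrow{\;\;\Phi^\vee\;\;}\bigoplus_q\rho(q)\otimes V_q^\vee\longrightarrow E^\vee\longrightarrow0.$$
Here $x\otimes\lambda$ stands for the linear form $\alpha\mapsto\lambda(\alpha x)$, so $E$ again acts on the first factors. The map $\Phi^\vee$ is assembled from the maps $\id\otimes\rho(e)^\vee$ and $-\rho(e)\otimes\id$. As before, Lemma \ref{Lem:Normalisation} and Proposition \ref{Pro:Telescope} apply, and embed its cokernel $E^\vee$ into some $H^{n+2}(T')(i)$. A surjection of right modules $E^r\to M^\vee$ dualises to an injection of left modules $M\to(E^\vee)^r$, so we can take for $(X_0,Y_0)$ the disjoint union of $r$ copies of $T'$.
\end{proof}

\begin{para}
The Main Theorem is now proved. \emph{Effective} motives are defined in the same way as motives, from the vertices of twist $0$ and the edges of types (a) and (b) between them. For such a quiver, the proof of Lemma \ref{Lem:Normalisation} has $i=b=0$, and no other step uses an edge of type (c). Moreover, the only duals we have taken are duals of vector spaces, which exchange left and right modules. The proofs therefore remain valid in the category of effective motives, although it is not rigid: \emph{every effective motive is a quotient of some $H^{n_1}(X_1,Y_1)$ and a submotive of some $H^{n_0}(X_0,Y_0)$}. The first assertion is already in \cite[6.14]{FJ18}, and the second is the one left open there.
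\end{para}

\end{document}
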